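\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\M}{{\cal M}}
\newcommand{\N}{{\cal N}}
\newcommand{\Hi}{{\cal H}}
\newcommand{\K}{{\cal K}}
\newcommand{\Pa}{{\cal P}}
\newcommand{\A}{{\mathfrak A}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\us}{{\underline s}}
\newcommand{\ur}{{\underline r}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Modular Power Laws and Localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Buchholz and Lechner derived the split property of wedge algebras in two dimensions, and with it the existence of local observables, from the nuclearity of certain modular maps. We show that any power law suffices. If the approximation numbers of the modular map at distance $s$ are $O(k^{-1/p})$ for some $p<\infty$, then the wedge inclusions are split at all distances larger than $ps/2$. The constant $1/2$ is optimal, and no rate of decay slower than every power suffices. If the maps may be multiplied by an injective positive element of the wedge algebra, a power law is also necessary, and its exponent determines the splitting distance up to a factor $\pi$.
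\end{abstract}

\section{Introduction}

A quantum field theory on two--dimensional Minkowski space can be specified by a representation $U$ of the translations, a vacuum vector $\Omega$ and a single von Neumann algebra $\M$, attached to a wedge $W$ \cite{Bo}. The algebras of double cones are then the relative commutants $\M(x)'\cap\M$ of the translates $\M(x)\subset\M$, $x\in W$. The main difficulty of this approach is to show that they are non--trivial.

Building on work of Buchholz, D'Antoni and Longo \cite{BDL1}, Buchholz and Lechner \cite[Prop.~2.2]{BL} gave a criterion in terms of the modular operator $\Delta$ of $(\M,\Omega)$. If the maps
\[
\Xi_x(A)=\Delta^{1/4}U(x)A\Omega,\qquad A\in\M,
\]
are nuclear for all $x\in W$, then each inclusion $\M(x)\subset\M$ is split, that is, it admits an intermediate type I factor. The relative commutants are then hyperfinite factors of type III$_1$. This criterion underlies the construction of integrable models in \cite{Le,AL}, and its authors asked for less restrictive spectral conditions. Two results on single inclusions are related to that question. Fidaleo \cite{Fi} expressed the split property in terms of operator spaces, and Lechner and Rothemund \cite{LR} recently weakened modular nuclearity for standard subspaces and their second quantizations.

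In this article we determine which rates of decay of the approximation numbers $a_k(\Xi_x)$ imply the split property. Nuclearity requires $a_k(\Xi_x)=O(k^{-1/2})$. We prove that a bound $O(k^{-1/p})$ at one point $x$, with $p$ arbitrarily large, yields split inclusions at all distances beyond $p|x|/2$. In particular, the conclusions of \cite[Prop.~2.2]{BL} hold as soon as a fixed power law, however weak, is valid for all $x$. There is no such statement for a single inclusion: for each $p>2$ we exhibit one which obeys the bound and is not split. The gain comes from composing many inclusions with the help of the Poincar\'e symmetry.

The guiding idea is known from representation theory, where a high tensor power of a representation with $L^p$ coefficients embeds into a multiple of the regular one \cite{CHH}; see \cite{Si} for bimodules over finite algebras. A relation between splitting distances and trace conditions was found for conformal nets in \cite{BDL2}. For wedges, however, the Hilbert space operator one would like to raise to a power is never compact. We produce a compact substitute by means of Haagerup's Grothendieck inequality and an average over a modular group. The remaining work consists in removing this average.

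Section 2 states the results and reduces the sufficient conditions to a proposition on correlation functions, which is proved in Section 3. Necessary conditions are derived in Section 4. Section 5 contains the examples showing optimality, and Section 6 describes what is left open.

\section{Power laws and their consequences}

We work under the first two assumptions of \cite{BL}.\\[1mm]
(a) $U(x)=e^{i(x_0P_0-x_1P_1)}$ is a continuous unitary representation of $\R^2$ on a Hilbert space $\Hi\neq{\mathbb C}$, with $P_\pm\doteq P_0\pm P_1\geq0$. Its invariant vectors are the multiples of a unit vector $\Omega$.\\[1mm]
(b) $\M$ is a von Neumann algebra on $\Hi$ with cyclic and separating vector $\Omega$. For $x\in W\doteq\{y:|y_0|+y_1<0\}$, the map $\alpha_x\doteq{\rm Ad}\,U(x)$ satisfies $\M(x)\doteq\alpha_x(\M)\subset\M$.\\[1mm]
\indent Then $\M$ is a factor of type III$_1$, see \cite[Thm.~3]{Lo} and \cite[Lemma~2.1]{BL}. Let $\Delta,J$ be the modular data of $(\M,\Omega)$, $\sigma_t={\rm Ad}\,\Delta^{it}$ and $\omega=\la\Omega,\cdot\,\Omega\ra$. Scalar products are linear in the second entry. Points of $W$ are written as $x=x_+l_++x_-l_-$ with $l_\pm=(\pm1,-1)$ and $x_\pm>0$. We put $|x|=(x_1^2-x_0^2)^{1/2}$ and $\us=(0,-s)$.

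By Borchers' theorem \cite{Bo}, $\Delta^{it}U(x)\Delta^{-it}=U(\Lambda_tx)$, where $\Lambda_tl_\pm=e^{\mp2\pi t}l_\pm$. Analytic continuation to $t=-i/4$ gives
\begin{equation}\label{damp}
\Xi_x(A)=e^{-H(x)}\Delta^{1/4}A\Omega,\qquad H(x)\doteq x_+P_++x_-P_-\geq0 .
\end{equation}
Note that $H(\us)=sP_0$, and recall that $\|\Delta^\lambda A\Omega\|\leq\|A\|$ for $0\leq\lambda\leq1/2$.

The approximation number $a_k$ of a bounded map or sesquilinear form is its norm distance from the bounded maps or forms of rank less than $k$; cf.\ \cite{LS} for its use in the present context. By boost covariance and (\ref{damp}), $a_k(\Xi_x)$ is a non--increasing function of $|x|$. Similarly, $\M(y)\subset\M$ is split whenever $|y|$ exceeds the splitting distance
\[
d_*\doteq\inf\{|x|:\M(x)\subset\M\text{ is split}\}\in[0,\infty].
\]

\begin{theorem}\label{main}
Assume (a) and (b), and let $a_k(\Xi_x)=O(k^{-1/p})$ for some $x\in W$ and $0<p<\infty$. Then, for every $y\in W$ with $|y|>p|x|/2$,\\[1mm]
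(i) the inclusion $\M(y)\subset\M$ is split;\\[1mm]
(ii) $\M(y)'\cap\M$ is a type III$_1$ factor with a cyclic and separating vector.\\[1mm]
If there are such pairs $(x,p)$ with $p|x|$ arbitrarily small, then (i) and (ii) hold for all $y\in W$, and $\M$ and the relative commutants are hyperfinite.
\end{theorem}

This contains \cite[Prop.~2.2]{BL}. Indeed, a nuclear map $\sum_jc_j\varphi_j(\cdot)\Phi_j$ with $\|\varphi_j\|=\|\Phi_j\|=1$, $c_j\geq0$ and $\sum c_j<\infty$ is the product of the bounded map $A\mapsto(c_j^{1/2}\varphi_j(A))\in\ell^2$ and a Hilbert--Schmidt operator. So nuclearity for all $x$ gives the hypothesis with $p=2$ for all $x$, while the theorem allows $p=o(1/|x|)$ as $|x|\to0$.

To obtain a necessary and sufficient condition we admit weights. Let $p(s)\in[0,\infty]$ be the infimum of all $p$ such that $a_k(B\,\Xi_\us)=O(k^{-1/p})$ for some injective positive $B\in\M$. Put
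\[
b\doteq\liminf_{s\to0}\,s\,p(s).
\]

\begin{theorem}\label{iff}
Under assumptions (a) and (b),
\[
\frac b{2\pi}\leq d_*\leq\frac b2 .
\]
Thus some inclusion $\M(x)\subset\M$, $x\in W$, is split if and only if $b<\infty$, and all of them are split if and only if $b=0$.
\end{theorem}

The lower bound on $d_*$ is established in Section 4. The other statements follow from the next proposition, whose proof occupies Section 3.

\begin{proposition}\label{core}
Let $\Psi\in\Hi$ be separating for $\M$, let $x\in W$, and suppose that the form
\[
\Gamma(C,A)\doteq\la\Psi,\alpha_x(A)JCJ\,\Psi\ra,\qquad C,A\in\M,
\]
satisfies $a_k(\Gamma)=O(k^{-1/p})$. If $n\geq2$ is an integer with $2n>p$, then (i) and (ii) hold for all $y\in W$ with $|y|>n|x|$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
Let $0<\lambda\leq1$. Cutting the spectrum of $H(x)$ at $r\geq0$, one gets from (\ref{damp}) the bound $a_k(\Xi_{\lambda x})\leq e^{(1-\lambda)r}a_k(\Xi_x)+e^{-\lambda r}$. Hence
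\begin{equation}\label{interp}
a_k(\Xi_{\lambda x})\leq2\,a_k(\Xi_x)^\lambda .
\end{equation}
Choose $d$ with $p|x|/2<d<|y|$, and then $n\geq2$ such that $\lambda\doteq d/(n|x|)\leq1$. The form belonging to $\Psi=\Omega$ and the point $\lambda x$ is $\la\Delta^{1/4}C\Omega,\Xi_{\lambda x}(A)\ra$. Its approximation numbers are $O(k^{-\lambda/p})$. Since $p/\lambda<2n$ and $n|\lambda x|=d$, the proposition yields (i) and (ii). Hyperfiniteness follows from the split property at all distances, as shown in \cite[Sec.~2]{BL}.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{iff}]
For $A_1,\dots,A_4\in\M$, the expression
\[
\la\Delta^{1/4}A_1^*\Omega,\,A_2\,JA_4^*J\,\Delta^{1/4}A_3\Omega\ra
\]
is invariant under cyclic permutations. For analytic elements this is the KMS condition, because the expression equals $\omega(\sigma_{i/4}(A_1)A_2\sigma_{-i/4}(A_3)\sigma_{-i/2}(A_4))$. The general case follows by bounded strong$^*$ approximation. For $B=B^*\in\M$ and $\Psi=\Delta^{1/4}B\Omega$ we obtain
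\begin{align}
\la\Psi,AJAJ\,\Omega\ra&=\la\Delta^{1/4}A\Omega,B\Delta^{1/4}A\Omega\ra,\label{cyc1}\\
\la\Psi,\alpha_x(A)JCJ\,\Psi\ra&=\la\Delta^{1/4}C\Omega,JBJ\,B\,\Xi_x(A)\ra.\label{cyc2}
\end{align}
If $B$ is positive and injective, (\ref{cyc1}) shows that $A^*\Psi=0$ forces $A=0$. So $\Psi$ is separating. By (\ref{cyc2}), $a_k(\Gamma)\leq\|B\|\,a_k(B\,\Xi_x)$. The proposition now gives $d_*\leq(p(s)/2+2)s$ for all $s>0$, and hence $d_*\leq b/2$.
\end{proof}

\section{From correlations to split inclusions}

Let $\A$ be the maximal C$^*$--tensor product of $\M$ and $\M'$. It acts on $\Hi\otimes\Hi$, where it generates the type III factor $\Pa=\M\,\overline\otimes\,\M'$. We use the same symbol for an element of $\A$ and its image in $\Pa$. The vector $\Omega_2=\Omega\otimes\Omega$ is cyclic and separating for $\Pa$, with vector state $\omega_2$ and modular operator $\Delta_2=\Delta\otimes\Delta^{-1}$.

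A functional on $\A$ is called normal if it is induced by a normal functional on $\Pa$. A vector in a representation of $\A$ is called normal if its vector functional is. The normal vectors form the range of a central projection of $\A^{**}$. They thus form a closed subspace which is stable under the representation and its commutant. If this is the whole space, the representation is called normal. We shall use the following test: a functional $\psi$ on $\A$ is normal if
\begin{equation}\label{test}
|\psi(X)|\leq c\,\|\iota(X)\|,\qquad\iota(X)\doteq\Delta_2^{1/4}X\Omega_2 .
\end{equation}
For then $\psi=\la\zeta,\iota(\cdot)\ra$, and $\zeta$ can be approximated by vectors in the domain of $\Delta_2^{1/4}$. The same test applies with any other cyclic and separating vector for $\Pa$ and its modular operator.

For $y\in W$ and $\tau\in\R$, define representations of $\A$ on $\Hi$ by
\[
\pi_{y,\tau}(A\otimes A')=\alpha_y(\sigma_\tau(A))\,A',\qquad\pi_y=\pi_{y,0}.
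\]
They depend continuously on $(y,\tau)$ in the pointwise strong topology. Throughout this section we adopt the hypotheses of Proposition \ref{core} and put
\[
V\doteq\{y\in W:|y|>n|x|\}.
\]
This set is open and boost invariant, and $V+W\subset V$. We want to show that $\pi_y$ is normal for $y\in V$.

The first step is to replace the operator norm by a Hilbert norm. Haagerup's inequality \cite[Thm.~1.1, Prop.~2.3]{Ha} states that for any bounded, separately normal sesquilinear form $\Gamma'$ on $\M$ there are normal states $\varphi_1,\dots,\varphi_4$ with
\[
|\Gamma'(C,A)|^2\leq\|\Gamma'\|^2\big(\varphi_1(C^*C)+\varphi_2(CC^*)\big)\big(\varphi_3(A^*A)+\varphi_4(AA^*)\big).
\]

\begin{lemma}\label{schatten}
There is a positive normal functional $\varphi_0$ on $\M$ with the following property. For every faithful normal $\varphi\geq\varphi_0$, the form $\Gamma$ is given by an operator of Schatten class ${\cal S}_{2n}$ on the completion of $\M$ in the norm $\varphi(A^*A+AA^*)^{1/2}$.
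\end{lemma}

\begin{proof}
A form of finite rank is a finite sum $\sum_i\overline{f_i(C)}g_i(A)$ with $f_i,g_i\in\M^*$. Replacing first the $g_i$ and then the $f_i$ by their normal parts does not increase its distance from $\Gamma$. Taking differences of approximants of rank less than $2^j$, we get $\Gamma=\sum_{j\geq1}\Gamma_j$ with $\Gamma_j$ separately normal, of rank at most $2^{j+1}$ and of norm at most $c\,2^{-j/p}$. Let $\chi_j$ be the sum of the four states belonging to $\Gamma_j$, and put $\varphi_0=\sum_jj^{-2}\chi_j$. On the completion, $\Gamma_j$ is given by an operator of norm at most $cj^22^{-j/p}$. Its ${\cal S}_{2n}$--norm is thus at most $cj^22^{-j/p}2^{(j+1)/2n}$, which is summable because $2n>p$.
\end{proof}

\begin{lemma}\label{average}
The representation $\int^\oplus_{V\times\R}\pi_{y,\tau}\,dy\,d\tau$ is normal.
\end{lemma}

\begin{proof}
Put $\varphi(A)=\varphi_0(A)+\omega(A)+\la\Psi,JA^*J\Psi\ra$, and let $\xi$ be the vector representing $\varphi$ in the natural cone of $(\M,\Omega)$. It is cyclic and separating, with modular conjugation $J$. Denote its modular operator by $D$ and set $\eta(A)=D^{1/4}A\xi$. Then
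\[
\la\xi,AJCJ\xi\ra=\la\eta(C),\eta(A)\ra,\qquad\varphi(A^*A+AA^*)=\|G\eta(A)\|^2,
\]
where $G=(D^{1/2}+D^{-1/2})^{1/2}$. The choice of $\varphi$ ensures $\|A'\Psi\|\leq\|A'\xi\|$ for $A'\in\M'$. So $\Psi=Y\xi$ with a contraction $Y\in\M$. Its range contains $\M'\Psi$ and is therefore dense. With $T(A)\doteq Y^*\alpha_x(A)Y$, Lemma \ref{schatten} reads
\[
\la\eta(C),\eta(T(A))\ra=\Gamma(C,A)=\la G\eta(C),S\,G\eta(A)\ra,\qquad S\in{\cal S}_{2n}(\Hi).
\]

The unbounded operator $G$ is compensated by averaging. Let
\[
g(t)=\pi^{-1/2}e^{-t^2},\qquad\bar\sigma(A)=\int g(t)D^{it}AD^{-it}dt,\qquad R=\bar\sigma\circ T\circ\bar\sigma .
\]
Then $\eta(\bar\sigma(A))=e^{-(\log D)^2/4}\eta(A)$. Consequently $\eta(R(A))=Z\eta(A)$, where $Z=G_0SG_0$ and $G_0=Ge^{-(\log D)^2/4}$ is bounded. So $Z^n$ is a Hilbert--Schmidt operator, say $Z^n=\sum_kc_k\la v_k,\cdot\,\ra u_k$ with orthonormal systems $(u_k)$, $(v_k)$ and $\sum c_k^2<\infty$. For $A\in\M$ and $A'\in\M'$ it follows that
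\begin{equation}\label{HS}
\la\xi,R^n(A)A'\xi\ra=\Big\la\sum_kc_k\,v_k\otimes Ju_k,\ (D\otimes D^{-1})^{1/4}(A\xi\otimes A'\xi)\Big\ra .
\end{equation}
The right hand side defines a normal functional.

We now compute the left hand side. By Connes' cocycle theorem, $D^{it}AD^{-it}=w_t\sigma_t(A)w_t^*$ with a strongly continuous family of unitaries $w_t\in\M$. Using $\sigma_t\alpha_x=\alpha_{\Lambda_tx}\sigma_t$, one finds for ${\bf t}=(t_0,\dots,t_n)$
\[
\big({\rm Ad}\,D^{it_0}\circ T\circ{\rm Ad}\,D^{it_1}\circ\dots\circ T\circ{\rm Ad}\,D^{it_n}\big)(A)
=Y({\bf t})^*\,\alpha_{y({\bf t})}(\sigma_{\tau_n}(A))\,Y({\bf t}),
\]
where
\[
\tau_k=t_0+\dots+t_k,\qquad y({\bf t})=\sum_{k=0}^{n-1}\Lambda_{\tau_k}x .
\]
Here $Y({\bf t})\in\M$ is a strongly continuous family of contractions. Each is a product of unitaries and unitary transforms of $Y$, so it has dense range. The map $R^n$ is the integral of these maps against a strictly positive Gaussian $F({\bf t})$. Hence (\ref{HS}) says that ${\bf t}\mapsto F({\bf t})^{1/2}Y({\bf t})\xi$ is a normal vector for
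\[
\Pi=\int^\oplus\pi_{y({\bf t}),\tau_n}\,d{\bf t}\qquad\text{on }L^2(\R^{n+1},\Hi).
\]
Bounded functions of ${\bf t}$ commute with $\Pi$. Applying them and $\Pi(1\otimes A')$, we see that all vectors $f({\bf t})Y({\bf t})A'\xi$ with $f\in C_c(\R^{n+1})$ and $A'\in\M'$ are normal. They are total, since $\M'\xi$ is dense and every $Y({\bf t})^*$ is injective. Thus $\Pi$ is normal.

Finally, each point of $V\times\R$ is the image of a regular point of ${\bf t}\mapsto(y({\bf t}),\tau_n)$. To see this, take $\tau_0=u+v$ and $\tau_1=\dots=\tau_{n-1}=u$ with $v>0$. Then $y=\Lambda_u(\Lambda_vx+(n-1)x)$ and
\[
|y|^2=|x|^2\big(1+(n-1)^2+2(n-1)\cosh2\pi v\big),
\]
so $y$ runs through all of $V$. The derivatives of $y$ with respect to $\tau_0$ and $\tau_1$ are linearly independent there. In suitable local coordinates the map is therefore a projection. So each point of $V\times\R$ has a neighbourhood $O$ for which a multiple of $\int^\oplus_O\pi_{y,\tau}\,dy\,d\tau$ is contained in $\Pi$. Countably many such neighbourhoods cover $V\times\R$.
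\end{proof}

In general, a normal direct integral need not have normal fibres. Here we can exploit two semigroups of endomorphisms of $\A$ which preserve $\omega_2$,
\[
\theta_t={\rm Ad}\,\Delta^{it}\otimes{\rm Ad}\,\Delta^{-it},\quad t\in\R,\qquad\qquad\hat\alpha_w=\alpha_w\otimes{\rm id},\quad w\in W.
\]
The next two lemmas were suggested by the stability theorem of Connes and Takesaki \cite{CT}, and by Fukushima's theorem that a symmetric Markov semigroup with absolutely continuous resolvent has absolutely continuous transition kernels \cite[Sec.~4.2]{FOT}. Neither result is used in the proofs.

Let $(\Sigma,\gamma)$ stand for $(\R,\theta)$ or $(W,\hat\alpha)$. Let $\|w\|$ be the modulus of $w$ in the first case and $w_++w_-$ in the second.

\begin{lemma}\label{dom}
Let $\pi$ be a representation of $\A$ on $\K$ such that $w\mapsto\pi(\gamma_wX)$ is strongly continuous for all $X$, and such that $\int_\Sigma^\oplus\pi\circ\gamma_w\,dw$ is normal. Then for each $w_0\in\Sigma$ there is a dense set of vectors $\Phi\in\K$ with
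\[
\int_\Sigma e^{-\|z\|}\,\la\Phi,\pi(\gamma_{w_0+z}X)\Phi\ra\,dz\leq c_\Phi\,\omega_2(X),\qquad0\leq X\in\A .
\]
\end{lemma}

\begin{proof}
The vectors $\zeta\in L^2(\Sigma,\K)$ whose functionals are dominated by a multiple $c_\zeta\,\omega_2$ are dense. Indeed, any normal vector is the image of a vector in $\Hi\otimes\Hi$ under an intertwining partial isometry, and the vectors in the dense set $\Pa'\Omega_2$ are dominated.

Fix a bounded open set $\emptyset\neq O\subset\Sigma\cap(w_0-\Sigma)$. The map $\zeta\mapsto\Phi=\int_O\zeta(v)\,dv$ is bounded and onto $\K$, so the dominated vectors $\zeta$ yield a dense set of $\Phi$. For $v\in O$ and $z\in\Sigma$ put $w=w_0-v+z\in\Sigma$. Then $\gamma_{w_0+z}=\gamma_v\gamma_w$, and $\|w\|-\|z\|$ is bounded. By the Cauchy--Schwarz inequality, the integral in the statement is at most
\[
c\int_\Sigma dw\,e^{-\|w\|}\int_Odv\,\la\zeta(v),\pi(\gamma_v\gamma_wX)\zeta(v)\ra\leq c\,c_\zeta\int_\Sigma dw\,e^{-\|w\|}\,\omega_2(\gamma_wX).
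\]
The claim follows from $\omega_2\circ\gamma_w=\omega_2$.
\end{proof}

\begin{lemma}\label{fibre}
The representation $\pi_y$ is normal for every $y\in V$.
\end{lemma}

\begin{proof}
We first remove the boosts. Let $\pi=\int_V^\oplus\pi_y\,dy$. Borchers' relation gives
\[
\pi_y\circ\theta_t={\rm Ad}\,\Delta^{-it}\circ\pi_{\Lambda_ty,\,2t}.
\]
So $\int^\oplus\pi\circ\theta_t\,dt$ is unitarily equivalent to the representation in Lemma \ref{average}. Take $\Phi$ as in Lemma \ref{dom} with $w_0=0$, let $\psi=\la\Phi,\pi(\cdot)\Phi\ra$, and put
\[
\psi_u(X)=\int g(t)e^{iut}\,\psi(\theta_tX)\,dt,\qquad u\in\R .
\]
This is a combination of four positive functionals, each dominated by a multiple of $\omega_2$ independent of $u$. Hence $\psi_u(X)=\la C_u\Omega_2,X\Omega_2\ra$ with uniformly bounded $C_u\in\Pa'$. Equivalently, $\psi_u=\la\zeta_u,\iota(\cdot)\ra$ with $\zeta_u=\Delta_2^{-1/4}C_u\Omega_2$. As $\|\Delta_2^{\pm1/4}\zeta_u\|\leq\|C_u\|$, the norms $\|e^{|K|/4}\zeta_u\|$ are uniformly bounded, where $K=\log\Delta_2$. Since $\iota(\theta_tX)=e^{itK}\iota(X)$, a second smearing yields
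\[
\int(g*g)(t)\,e^{iut}\,\psi(\theta_tX)\,dt=\int g(t)e^{iut}\,\psi_u(\theta_tX)\,dt=\la e^{-(u+K)^2/4}\zeta_u,\iota(X)\ra .
\]
For real $k$ one has $(u+k)^2+|k|\geq|u|-1/4$. So the last expression is bounded by $c\,e^{-|u|/4}\|\iota(X)\|$, which is integrable in $u$. Fourier inversion at $t=0$ gives (\ref{test}). Thus $\Phi$ is normal, and by density $\pi$ is normal.

Next we remove the translations. Write $y=y'+w_0+z'$ with $y'\in V$ and $w_0,z'\in W$. Since $\pi_{y'}\circ\hat\alpha_w=\pi_{y'+w}$, the integral $\int^\oplus_W\pi_{y'}\circ\hat\alpha_w\,dw$ is a subrepresentation of $\pi$ and hence normal. Take $\Phi\in\Hi$ as in Lemma \ref{dom} and put $\chi_z=\la\Phi,\pi_{y'+w_0+z}(\cdot)\Phi\ra$. The functional $\int_We^{-w_+-w_-}\chi_w\,dw_+dw_-$ is dominated by a multiple of $\omega_2$, so it equals $\la\zeta,\iota(\cdot)\ra$ for some $\zeta$. Evaluating it on $\hat\alpha_zX$ and using (\ref{damp}), we obtain
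\[
e^{z_++z_-}\int_{z_+}^\infty\!dw_+\int_{z_-}^\infty\!dw_-\,e^{-w_+-w_-}\chi_w(X)=\la\zeta,(e^{-H(z)}\otimes1)\,\iota(X)\ra .
\]
Applying $(1-\partial_{z_+})(1-\partial_{z_-})$ gives
\[
\chi_z(X)=\big\la\zeta,\big((1+P_+)(1+P_-)e^{-H(z)}\otimes1\big)\iota(X)\big\ra .
\]
The operator in this formula is bounded for $z\in W$. So $\chi_{z'}=\la\Phi,\pi_y(\cdot)\Phi\ra$ satisfies (\ref{test}), and $\pi_y$ has a dense set of normal vectors.
\end{proof}

The last step is standard \cite{DL}. For $y\in V$, the representation $\pi_y$ extends to a normal representation of $\Pa$ with cyclic vector $\Omega$. Any two cyclic normal representations of a type III factor are unitarily equivalent. So there is a unitary $I:\Hi\to\Hi\otimes\Hi$ with $I\alpha_y(A)A'I^*=A\otimes A'$. The type I factor $I^*({\cal B}(\Hi)\otimes1)I$ lies between $\M(y)$ and $\M$. Moreover,
\[
\M(y)'\cap\M=I^*(\M'\,\overline\otimes\,\M)I
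\]
is a factor of type III$_1$ with cyclic and separating vector $I^*\Omega_2$. This proves Proposition \ref{core}.

\section{Necessary conditions}

If $\M(x)\subset\M$ is split, then $\Xi_x$ is compact \cite{BDL1,BL}. Lorentz covariance turns this qualitative fact into estimates, which hold even below the splitting distance.

Let $\M(\ur)\subset\N\subset\M$ with a type I factor $\N$. Let $\rho=\sum_i\rho_iE_i$ be the density matrix of $\omega$ on $\N$, where the $E_i$ are orthogonal minimal projections with sum $1$ and $\rho_i>0$. We identify $\Hi$ with a space of Hilbert--Schmidt operators. The algebra $\N$ acts on it from the left, and the modular operator of $(\N,\Omega)$ is $\Delta_\N\zeta=\rho\zeta\rho^{-1}$. The Tomita operator of a smaller algebra is a restriction of that of a larger one. Operator monotonicity therefore gives, for $0\leq\lambda\leq1/2$,
\begin{equation}\label{mono}
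\|\Delta^\lambda\Phi\|\leq\|\Delta_\N^\lambda\Phi\|\leq\|\Delta^\lambda U(-\ur)\Phi\|,
\end{equation}
with the corresponding inclusions of domains, cf.\ \cite{BDL1,LS}.

\begin{lemma}\label{weight}
Let $B=\sum_ib_iE_i$ with $0\leq b_i\leq1$ and $\kappa\doteq\sum_ib_i/\rho_i<\infty$. Then, for all $s>0$,
\[
a_k(B\,\Xi_\us)\leq(\kappa/k)^\lambda,\qquad\lambda=\frac1{2\pi}\arctan\frac sr .
\]
\end{lemma}

\begin{proof}
The operator $B\Delta_\N^{-\lambda}$ is diagonal with eigenvalues $b_i(\rho_j/\rho_i)^\lambda$. The sum of their $1/\lambda$--th powers is at most $\kappa$, so its $k$--th singular value is at most $(\kappa/k)^\lambda$. By (\ref{mono}) it remains to show that $\|\Delta^\lambda U(-\ur)\Xi_\us(A)\|\leq\|A\|$. With the complex vector $z=(is,r)$ we have
\[
\Delta^{it}U(-\ur)\Xi_\us(A)=U(\Lambda_tz)\,\Delta^{it+1/4}A\Omega,\qquad t\in\R .
\]
For $t=t'-i\mu$ with $0\leq\mu\leq\lambda$, the imaginary part of $\Lambda_tz$ is
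\[
(s\cos2\pi\mu-r\sin2\pi\mu)\,\Lambda_{t'}(1,0).
\]
It lies in the closed forward cone, and in its interior if $\mu<\lambda$. As $\lambda<1/4$, the right hand side above extends continuously to this strip, analytically in the interior, with norm at most $\|A\|$. Its value at $t=-i\lambda$ gives the claim.
\end{proof}

The choice $b_i=2^{-i}\rho_i$ gives an injective positive $B\in\M$. Hence $p(s)\leq2\pi/\arctan(s/r)$ and $b\leq2\pi r$ for every $r>d_*$. This completes the proof of Theorem \ref{iff}.

In the presence of a mass gap, the weight can be removed at the price of a square root in the exponent.

\begin{proposition}\label{necessary}
Assume (a), (b), $d_*<\infty$, and $P_0\geq m>0$ on $\Omega^\perp$. Then for every $x\in W$ there is $c>0$ with
\[
a_k(\Xi_x)=O\big(e^{-c\sqrt{\log k}}\big).
\]
\end{proposition}

\begin{proof}
We may take $x=\us$. Fix $r$ and $\N$ as above, and write $\|B\|_\N=\|\rho^{1/4}B\rho^{1/4}\|_2=\|\Delta_\N^{1/4}B\Omega\|$ for $B\in\N$. Let $\varepsilon=e^{-2}/2$. Choose a finite sum $E$ of the $E_i$ with $\omega(1-E)\leq\varepsilon^2$, and $L>r$ with $e^{-m(L-r)}\leq\varepsilon$. Put $Q=1-E$ and $\gamma=\alpha_{\underline L}$.

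The following estimate is modelled on the one for random walks on expanders \cite{AKS}. If $B\in\N$ and $\omega(B)=0$, then (\ref{mono}) and (\ref{damp}) give
\[
\|\gamma(B)\|_\N\leq\|e^{-(L-r)P_0}\Delta^{1/4}B\Omega\|\leq\varepsilon\|B\|_\N .
\]
Since $Q$ commutes with $\rho$, the map $B\mapsto QBQ$ is contractive in this norm, and $\|Q\|_\N\leq\varepsilon$. Splitting off $\omega(B)1$, we get $\|Q\gamma(B)Q\|_\N\leq e^{-2}\|B\|_\N$ for all $B\in\N$. For $Q_n=\gamma^{n-1}(Q)\cdots\gamma(Q)Q$, induction gives $\|Q_n^*Q_n\|_\N\leq e^{-2n}$. By (\ref{cyc1}) and (\ref{mono}) it follows that $\|Q_n\Xi_\us\|\leq e^{-n}$.

On the other hand,
\[
1-Q_n=\sum_{j=0}^{n-1}\gamma^{n-1}(Q)\cdots\gamma^{j+1}(Q)\,\gamma^j(E).
\]
Lemma \ref{weight} applies to each $\gamma^j(E)\in\gamma^j(\N)$, with $nL$ in place of $r$ and with $\kappa$ independent of $j$. The resulting exponent is at least $c_1/n$, where $c_1>0$ does not depend on $n$. Thus
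\[
a_{nk}(\Xi_\us)\leq e^{-n}+n(\kappa/k)^{c_1/n},\qquad k\geq\kappa .
\]
For $k=\lceil\kappa e^{n^2/c_1}\rceil$ the right hand side is at most $(n+1)e^{-n}$, while $\log(nk)=O(n^2)$. Monotonicity of the approximation numbers gives the statement.
\end{proof}

\section{A family of examples}

To test Theorem \ref{main} we use countable families of free scalar fields with masses $m_i\geq m>0$. It is known from \cite{DDFL} that logarithmically growing masses lead to a positive splitting distance for bounded regions. We need matching upper and lower bounds for wedges.

In the rapidity representation, $\Hi$ is the Bose Fock space over $\Hi_1=\bigoplus_iL^2(\R,d\theta)$, and $P_0$ acts on the $i$--th summand as $m_i\cosh\theta$. The operator $\Delta$ is the second quantization of an operator $\delta$, where $\delta^{it}$ shifts $\theta$ by $2\pi t$. The algebra $\M$ is generated by the Weyl operators ${\cal W}(h)=e^{i(a^*(h)+a(h))}$, where $h$ lies in a closed real subspace ${\cal L}=\bigoplus_i{\cal L}_0$ on which $\|\delta^{1/2}h\|=\|h\|$. Neither $\delta$ nor ${\cal L}_0$ depends on the masses, and (a) and (b) hold. The first lemma adapts the Fock space estimates of \cite{BW,BJ}.

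\begin{lemma}\label{upper}
Let $\sum_ie^{-\beta m_i}\leq Z_0<\infty$, $s>0$ and $0<\nu<s/\beta$. Then $a_k(\Xi_\us)\leq Ck^{-\nu}$, where $C$ depends only on $m,\beta,Z_0,s,\nu$.
\end{lemma}

\begin{proof}
Take $L\geq\max(s,2\beta,1/m)$ and put $q=\beta/L$. Consider the real linear map $X=e^{-LP_0}\delta^{1/4}$ from ${\cal L}$ to $\Hi_1$. On the $i$--th summand,
\[
X=e^{-(Lm_i-1)\cosh\theta}\cdot e^{-\cosh\theta}(\delta^{1/4}+\delta^{-1/4})^{-1}\cdot(1+\delta^{1/2}).
\]
The outer factors have norms at most $e^{1-Lm_i}$ and $2$. The middle factor has its integral kernel in ${\cal S}(\R^2)$, so its singular values decrease faster than any power. Hence
\[
Xh=\sum_jt_j\,h_j\,e_j,\qquad h_j\doteq{\rm Re}\la f_j,h\ra,
\]
with systems $(e_j)$, $(f_j)$ orthonormal for ${\rm Re}\la\cdot,\cdot\ra$, and with $\sum_jt_j^q\leq C_qZ_0$. For large $L$ we also have $t_j\leq1/8$. For complex $z\in\ell^2$, both $\|\sum z_je_j\|$ and $\|\sum z_jf_j\|$ are at most $\sqrt2\,\|z\|$. Expanding the exponential in multi--indices $\mu$,
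\[
\Xi_{\underline L}({\cal W}(h))=e^{-\|h\|^2/2}e^{ia^*(Xh)}\Omega=\sum_\mu\varphi_\mu({\cal W}(h))\,\Phi_\mu,
\]
where
\[
\varphi_\mu({\cal W}(h))=e^{-\|h\|^2/2}\prod_j\frac{h_j^{\mu_j}}{\mu_j!},\qquad\Phi_\mu=\prod_j\big(it_ja^*(e_j)\big)^{\mu_j}\Omega .
\]
The bound on $\sum z_je_j$ gives $\|\Phi_\mu\|\leq\prod_j(\sqrt2\,t_j)^{\mu_j}\sqrt{\mu_j!}$.

To extend and estimate $\varphi_\mu$, let $z$ have finite support and put $u=\frac i2\sum\bar z_jf_j$, $v=-\frac i2\sum z_jf_j$. The normal functional
\[
F_z=e^{-\la u,v\ra}\la e^{a^*(u)}\Omega,\,\cdot\;e^{a^*(v)}\Omega\ra
\]
is holomorphic in $z$ and has norm at most $e^{\|z\|^2}$. It satisfies $F_z({\cal W}(h))=e^{-\|h\|^2/2+\sum z_jh_j}$, so the $\varphi_\mu$ are its Taylor coefficients. Cauchy's estimate at $|z_j|^2=\mu_j/2$ gives $\|\varphi_\mu\|\leq\prod_j(2e)^{\mu_j/2}/\sqrt{\mu_j!}$. Therefore
\[
\sum_\mu\big(\|\varphi_\mu\|\,\|\Phi_\mu\|\big)^q\leq\prod_j\big(1-(4t_j)^q\big)^{-1}\leq C'.
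\]
Since $q<1$, the series converges in norm, and by normality it represents $\Xi_{\underline L}$ on all of $\M$. Ordering its terms by size, we find $a_k(\Xi_{\underline L})\leq C''k^{1-L/\beta}$. Now (\ref{interp}) gives $a_k(\Xi_\us)\leq Ck^{s/L-s/\beta}$, and it suffices to take $L$ large. All constants depend only on the stated quantities.
\end{proof}

\begin{lemma}\label{lower}
If $\sum_ie^{-2s'm_i}=\infty$ for some $s'>s$, then $\M(\us)\subset\M$ is not split.
\end{lemma}

\begin{proof}
Consider first a single field of mass $1$. As $\Delta^{1/4}\M\Omega$ is dense, its wedge algebra contains a selfadjoint contraction $A$ with $\omega(A)=0$ such that $\Delta^{1/4}A\Omega$ has a non--zero component of energy in $[1,s'/s]$. Let $A_i$ be the copy of $A$ for the $i$--th field. By (\ref{damp}),
\[
c_i\doteq\omega(\alpha_\us(A_i)JA_iJ)\geq c\,e^{-s'm_i}
\]
with $c>0$ independent of $i$. So $C_n=\sum_{i\leq n}c_i^2$ tends to infinity. Put $X_n=C_n^{-1}\sum_{i\leq n}c_i\,A_i\otimes JA_iJ\in\A$ and $\psi=\omega\circ\pi_\us$. The summands are uncorrelated in both states $\omega_2$ and $\psi$. Hence
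\[
\omega_2(X_n^2)\leq C_n^{-1},\qquad\psi\big((X_n-1)^2\big)\leq C_n^{-1}.
\]
The positive contractions $Y_n=\min(X_n^2,1)$ thus satisfy $\omega_2(Y_n)\to0$ and $\psi(Y_n)\to1$. Since $\omega_2$ is faithful on $\Pa$, the $Y_n$ tend to $0$ ultraweakly, so $\psi$ is not normal. But an intermediate type I factor would make $\pi_\us$ normal.
\end{proof}

\begin{proposition}\label{sharp}
(i) For every $\beta>0$ there is a triple satisfying (a) and (b) with $d_*=\beta/2$ and with $a_k(\Xi_x)=O(k^{-1/p})$ whenever $p|x|>\beta$.\\[1mm]
(ii) Let $r_k>0$ and $k^\nu r_k\to\infty$ for every $\nu>0$. There is a triple satisfying (a) and (b) with $a_k(\Xi_x)=O(r_k)$ for all $x\in W$ and with $d_*=\infty$.
\end{proposition}

\begin{proof}
(i) Take $m_i=\beta^{-1}\log(i+1)$, $i\geq1$. Lemma \ref{upper}, applied with exponents slightly larger than $\beta$, gives the decay. Theorem \ref{main} then yields $d_*\leq\beta/2$, and Lemma \ref{lower} with $s'=\beta/2$ yields $d_*\geq\beta/2$.

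(ii) Take blocks $l=1,2,\dots$ of $\lceil e^{l\bar m_l}\rceil$ fields of mass $\bar m_l$, where $\bar m_l\geq l$ is an increasing sequence still to be chosen. By Lemma \ref{lower}, $d_*=\infty$. Let $\Xi^{(l)}_x$ be the modular map of the first $l$ blocks. Their masses satisfy $\sum_ie^{-(l+1)m_i}\leq2$. So Lemma \ref{upper} gives $a_k(\Xi_\us^{(l)})\leq C_lk^{-\nu_l}$ for $s\geq1/l$, with $C_l,\nu_l>0$ independent of the choice of masses.

The projection of $\Xi_\us(A)$ onto the Fock space of these blocks is $\Xi^{(l)}_\us$ applied to the compression of $A$. On the orthogonal complement, $P_0\geq\bar m_{l+1}$. Hence
\[
a_k(\Xi_\us)\leq C_lk^{-\nu_l}+e^{-\bar m_{l+1}/l},\qquad s\geq1/l .
\]
Choose $k_1<k_2<\dots$ such that $C_lk^{-\nu_l}\leq r_k$ for $k\geq k_l$. Then choose $\bar m_{l+1}$ such that $e^{-\bar m_{l+1}/l}\leq r_k$ for $k\leq k_{l+1}$. For each $s>0$ it follows that $a_k(\Xi_\us)\leq2r_k$ for all large $k$.
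\end{proof}

Part (i) shows that the distance $p|x|/2$ in Theorem \ref{main} cannot be lowered for any $p$ or $x$. For $p>2$ and $\beta/p<|x|<\beta/2$, it also provides the non--split inclusions mentioned in the introduction.

\section{Conclusions}

For wedge algebras in two dimensions, power laws are the dividing line between the rates of modular approximation which enforce the split property and those which do not. To prove that a model has local observables, it is therefore enough to approximate one map $\Xi_x$ within $\varepsilon$ by maps whose rank is polynomial in $1/\varepsilon$. The degree of the polynomial only affects the size of the regions in which such observables are obtained.

Two questions are not settled here. First, we do not know whether the weight $B$ in Theorem \ref{iff} can be omitted. Without it, and given a mass gap, the split property at some distance follows from decay like $e^{-c\log k}$ and implies decay like $e^{-c\sqrt{\log k}}$. Second, the optimality in Proposition \ref{sharp} concerns the split property. The free theories used there do have local observables, so the mere non--triviality of the relative commutants may follow from still weaker conditions. Such conditions would be needed in higher dimensions, where wedge inclusions are not split.

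\end{document}
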